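# Large solutions of the total variation flow and the fast p-Laplace equation in arbitrary bounded open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=\Delta_pu$, $1\le p<2$, with boundary value $+\infty$. For $p=1$, Moll and Petitta proved well-posedness for integrable data in Lipschitz domains with a uniform interior ball condition. We prove it in every bounded open set. When the inner perimeter is finite, we also prove it for locally integrable data of arbitrary positive growth. For $1<p<2$ we construct a least large solution in every bounded open set, and prove uniqueness for integrable data, among others, under a capacity condition. For $p>2N/(N+1)$ our condition is necessary and sufficient.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be bounded and open, and let $1\le p<2$. Put
$$d=\operatorname{dist}(\cdot,\partial\Omega),\qquad \alpha=\frac1{2-p},\qquad \beta=\frac p{2-p},\qquad a(\xi)=|\xi|^{p-2}\xi .$$
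We write $r_\pm=\max(\pm r,0)$, and $\wedge,\vee$ for min and max. The problem is
$$u_t=\Delta_pu\ \text{ in }\Omega\times(0,T),\qquad u=+\infty\ \text{ on }\partial\Omega\times(0,T),\qquad u(0)=u_0 .$$

### Known results

Bonforte, Iagar and Vázquez [BIV] constructed continuous large solutions for $1<p<2$. The strongest well-posedness statements that I know of are the two main theorems of Moll and Petitta [MP]. They assert existence and uniqueness of an entropy large solution in these cases:

* $p=1$, $\Omega$ is Lipschitz with a uniform interior ball condition, and $u_0\in L^1(\Omega)$;
* $1<p<2$, $\Omega$ is Lipschitz, and $0\le u_0\in L^1_{\rm loc}(\Omega)$. See the remark after Theorem 2 about this uniqueness claim.

For $p=1$, the paper [E] relates these solutions to strong solutions with $L^2$ data and boundary flux $1$. The elliptic problem is treated in [MP2], in convex domains and in domains with an interior ball condition. For semilinear equations, uniqueness in rough domains is proved in [AV, MV] by methods that use the linearity of the Laplacian.

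### Definitions

Let $\Phi$ be the lower semicontinuous envelope in $L^2(\Omega)$ of $f\mapsto\frac1p\int|\nabla f|^p$, defined on $\mathrm{Lip}_c(\Omega)$. For $p>1$ its domain is $W_0^{1,p}\cap L^2$. For $p=1$ and Lipschitz $\Omega$, it is $|Df|(\Omega)+\int_{\partial\Omega}|f|$.

Let $\mathcal T$ be the set of bounded, nonincreasing, Lipschitz functions $\theta:\mathbb R\to[0,\infty)$ that vanish near $+\infty$. Write $\Theta(r)=\int_r^\infty\theta$.

**Definition 1 ($p=1$).** A *large solution* is a function $u\in C([0,T);L^1_{\rm loc}(\Omega))$ such that $u(0)_-\in L^1(\Omega)$, $u_t=\operatorname{div}z$ in $\mathcal D'$ for some field with $|z|\le1$, and
$$\int_\Omega\Theta(u(t))+\int_0^t\Phi(\theta(u(s)))\,ds\le\int_\Omega\Theta(u(0))\qquad(\theta\in\mathcal T,\ t<T).\tag{1}$$

In a smooth setting, integration by parts shows that (1) means $z\cdot\nabla u=|\nabla u|$ in $\Omega$ and $z\cdot\nu=1$ on $\partial\Omega$. These are the conditions of [MP].

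For $p=1$ we call $P(\Omega)=\Phi(1)$ the *inner perimeter*. It is finite whenever $\mathcal H^{N-1}(\partial\Omega)<\infty$. To see this, cover $\partial\Omega$ by finitely many small balls $B_{r_i}(x_i)$ with $\sum r_i^{N-1}\le C$, and use the function $\min_i\big(1\wedge(|x-x_i|/r_i-1)_+\big)$.

**Definition 2 ($1<p<2$).** A *local solution with source* $f\in L^1_{\rm loc}(\Omega\times[0,T))$ is a function $0\le u\in C([0,T);L^1_{\rm loc}(\Omega))$ such that $u\wedge k\in L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc})$ for all $k$, $|\nabla u|^{p-1}\in L^1_{\rm loc}(\Omega\times(0,T))$, and
$$\partial_tH(u)-\operatorname{div}\big(H'(u)a(\nabla u)\big)+H''(u)|\nabla u|^p=H'(u)f\quad\text{in }\mathcal D'\tag{2}$$
for all $H\in C^2(\mathbb R)$ with $H''$ compactly supported. Unless a source is mentioned, $f=0$. A *large solution* is a local solution with $(k-u)_+\in L^p(0,T';W_0^{1,p}(\Omega))$ for all $k>0$ and $T'<T$.

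In Lipschitz domains these are the nonnegative entropy large solutions of [MP, Definition 3.1].

### Results

Let $U_tu_0$ be the increasing limit, as $n\to\infty$, of the solutions with boundary value $n$ and datum $u_0\wedge n$. Put $V=U_10$. By Section 2, $U_t$ preserves order, contracts every $L^q$ distance, and satisfies $U_t0=t^\alpha V$.

**Theorem 1.** *Let $p=1$, let $\Omega$ be any bounded open set, and let $u_0\in L^1_{\rm loc}(\Omega)$ with $(u_0)_-\in L^1(\Omega)$.*

*(a) $U_tu_0$ is the least large solution with datum $u_0$.*

*(b) It is the only one if $u_0\in L^1(\Omega)$, or if $P(\Omega)<\infty$.*

*(c) $\int_\Omega V=P(\Omega)$, and $V\le N/r$ a.e. on every ball of radius $r$ contained in $\Omega$. In particular, for $u_0\in L^1(\Omega)$ and $t>0$, the solution is integrable if and only if $P(\Omega)<\infty$.*

This contains the theorem of [MP] for $p=1$, including their bound $u\le\|u_0\|_\infty+tN/r$. The solutions agree in their setting. Indeed, for a dense set of data their solution is a bounded strong solution with $z\cdot\nu=1$ [MP, §5.1], so it solves the Dirichlet problem with any large boundary value $n$. Both solution maps are $L^1$ contractions, so they coincide.

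For $p>1$, let $\operatorname{cap}_p$ be the variational capacity. We use two conditions, each required for all $y\in\partial\Omega$ and $0<r\le\operatorname{diam}\Omega$:
$$\operatorname{cap}_p\big(\overline B_r(y)\setminus\Omega,\,B_{2r}(y)\big)\ge c_0r^{N-p}\quad\text{with a fixed }c_0>0,\tag{C1}$$
$$\operatorname{cap}_p\big(\overline B_r(y)\setminus\Omega,\,B_{2r}(y)\big)>0.\tag{C2}$$
Lipschitz domains and simply connected planar domains satisfy (C1). Every open set that is the interior of its closure satisfies (C2).

**Theorem 2.** *Let $1<p<2$, let $\Omega$ be any bounded open set, and let $0\le u_0\in L^1_{\rm loc}(\Omega)$.*

*(a) $U_tu_0$ is the least large solution with datum $u_0$.*

*(b) Assume (C1), or assume $p>2N/(N+1)$ and (C2). Then $cd^{-\beta}\le V\le Cd^{-\beta}$. In each of the following cases, $U_tu_0$ is the only large solution with datum $u_0$, and it dominates every local solution with that datum:*

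1. *$u_0\in L^1(\Omega)$;*
2. *$(\varepsilon d^{-\beta}-u_0)_+\in L^1(\Omega)$ for some $\varepsilon>0$;*
3. *$\Omega$ is convex and $u_0$ is a nonincreasing function of $d$;*
4. *$u_0$ belongs to a certain dense $G_\delta$ subset of the nonnegative cone of $L^1_{\rm loc}(\Omega)$.*

*(c) If $p>2N/(N+1)$ and (C2) fails, there are two different large solutions with datum $0$.*

Thus, for $p>2N/(N+1)$, **the problem is uniquely solvable for all nonnegative integrable data if and only if (C2) holds.**

**Remark (what is not proved).** For $1<p<2$, I do not obtain uniqueness for *every* locally integrable datum. That statement is made in [MP] for Lipschitz domains, but its proof has a gap. In [MP, §3.2], with $T_h$ the truncation at height $h$, the expression
$$\big(a(\nabla u)-a(\nabla v)\big)\cdot\nabla T_k(T_hu-T_hv)_+$$
is taken to be nonnegative by monotonicity. On $\{0\vee(h-k)<v<h<u\}$ it equals $(a(\nabla v)-a(\nabla u))\cdot\nabla v$, which is negative where $\nabla u=2\nabla v\ne0$. No result of [MP] is used in the proofs below.

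Our tools include doubling of the time variable (Kruzhkov, Otto), the homogeneity estimate of Bénilan and Crandall, renormalization [BM], and local estimates in the style of Herrero–Pierre and DiBenedetto–Herrero. The main new steps are the off-diagonal comparison in §3.4 and Proposition 9, a comparison principle that needs no boundary condition on the smaller solution.

## 2. The Dirichlet approximations

Let $S_t$ be the gradient flow of $\Phi$ in $L^2(\Omega)$. If $\kappa$ is smooth, $\kappa(0)=0$ and $0\le\kappa'\le1$, then
$$\Phi(f-\kappa(f-g))+\Phi(g+\kappa(f-g))\le\Phi(f)+\Phi(g).$$
This holds on $\mathrm{Lip}_c$ by convexity and passes to the envelope. By [BC] it makes $\partial\Phi$ completely accretive. Hence $S_t$ extends to a continuous semigroup on $L^1(\Omega)$, with $\|(S_tf-S_tg)_+\|_q\le\|(f-g)_+\|_q$ for $1\le q\le\infty$. By homogeneity, $S_t(\lambda f)=\lambda S_{\lambda^{p-2}t}f$.

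For real $n>0$, set
$$u_n(t)=U^n_tu_0=n-S_t\big((n-u_0)_+\big).$$
The estimate with $q=\infty$ shows that $u_n$ is nondecreasing in $n$. Its limit $U_tu_0$ is shown below to be locally integrable. It inherits the properties
$$\|(U_tu_0-U_tv_0)_+\|_q\le\|(u_0-v_0)_+\|_q,\qquad U_t(u_0+M)=U_tu_0+M,\tag{3}$$
$$U_t(\lambda u_0)=\lambda U_{\lambda^{p-2}t}u_0\quad(\lambda>0).\tag{4}$$
In particular, $U_t0=t^\alpha V$ and $\|U_tu_0-t^\alpha V\|_q\le\|u_0\|_q$.

## 3. Proof of Theorem 1

In this section $p=1$. The letter $\psi$ denotes either the constant $1$ or a function in $\mathrm{Lip}_c(\Omega)$ with $0\le\psi\le1$.

### 3.1 Two inequalities

**Lemma 3.** *Let $Q:\mathbb R^2\to\mathbb R$ be $1$-Lipschitz in each variable, nonincreasing in the first and nondecreasing in the second, with $Q(0,0)=0$. Then*
$$\Phi\big(f+\psi Q(f,g)\big)+\Phi\big(g-\psi Q(f,g)\big)\le\Phi(f)+\Phi(g)+2\|Q\|_\infty\|\nabla\psi\|_1,$$
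*where the last term is absent if $\psi=1$. In particular, $\Phi(f\vee g)+\Phi(f\wedge g)\le\Phi(f)+\Phi(g)$.*

*Proof.* By approximation and lower semicontinuity we may take $Q\in C^1$ and $f,g\in\mathrm{Lip}_c$. With $Q_1,Q_2$ the partial derivatives,
$$|\nabla(f+\psi Q)|\le(1-\psi|Q_1|)|\nabla f|+\psi Q_2|\nabla g|+|Q||\nabla\psi|,$$
$$|\nabla(g-\psi Q)|\le\psi|Q_1||\nabla f|+(1-\psi Q_2)|\nabla g|+|Q||\nabla\psi|.$$
Add and integrate. For the last assertion take $Q=(g-f)_+$. ∎

**Lemma 4.** *Let $u\in C([0,T);L^1_{\rm loc})$ satisfy $u_t=\operatorname{div}z$ with $|z|\le1$. If $0\le\varphi\in L^\infty(\Omega)$ and $\varphi\,(u(t)-u(s))_-\in L^1(\Omega)$, then*
$$\int\varphi\,(u(t)-u(s))\le|t-s|\,\Phi(\varphi).$$

*Proof.* For compactly supported $\varphi$ this follows by mollification, since $|D\varphi|(\mathbb R^N)\le\Phi(\varphi)$. In general, assume $\Phi(\varphi)<\infty$. Choose $0\le\varphi_j\in\mathrm{Lip}_c$ converging to $\varphi$ in $L^2$ and a.e., with $\Phi(\varphi_j)\to\Phi(\varphi)$. Lemma 3 gives
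$$\limsup\Phi(\varphi\wedge\varphi_j)\le2\Phi(\varphi)-\liminf\Phi(\varphi\vee\varphi_j)\le\Phi(\varphi).$$
Apply the first case to $\varphi\wedge\varphi_j$ and use Fatou's lemma. ∎

### 3.2 Existence

Call $u$ a *solution below level $k$* if it satisfies Definition 1 with (1) required only for those $\theta$ that vanish on $[k,\infty)$. We first show that $u_n$ is a solution below level $n$.

Suppose $u_0$ is bounded below, and put $f=n-u_n$. For a.e. $t$ we have $\partial_tu_n\in\partial\Phi(f)$. Since $\Phi$ is even and $1$-homogeneous, this means
$$\Big|\int\varphi\,\partial_tu_n\Big|\le\Phi(\varphi)\quad(\varphi\in L^2),\qquad\int f\,\partial_tu_n=\Phi(f).$$
Let $\theta\in\mathcal T$ vanish on $[n,\infty)$, and put $g=\varepsilon\theta(n-f)$ with $\varepsilon\operatorname{Lip}\theta\le1$. By Lemma 3,
$$\Phi(f)=\int g\,\partial_tu_n+\int(f-g)\,\partial_tu_n\le\Phi(g)+\Phi(f-g)\le\Phi(f).$$
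Hence $\int\theta(u_n)\partial_tu_n=\Phi(\theta(u_n))$, and integrating in time gives (1). We also get
$$\Big|\int\varphi\,(u_n(t)-u_n(s))\Big|\le|t-s|\,\|\nabla\varphi\|_1\qquad(\varphi\in\mathrm{Lip}_c).\tag{5}$$
Both (1) and (5) extend to data with $(u_0)_-\in L^1$, by $L^1$ approximation and lower semicontinuity. Inequality (5) implies $|\iint u_n\varphi_t|\le\iint|\nabla\varphi|$ for space-time test functions, so the Hahn–Banach theorem provides $z$.

For $\varphi\ge0$, the functions $t\mapsto\int\varphi u_n(t)$ increase with $n$. By (5) they are equicontinuous and locally uniformly bounded, so they converge locally uniformly. Since $u_n$ is monotone, $u_n\to U_tu_0$ in $C([0,T];L^1_{\rm loc})$ for every $T$. Inequalities (1) and (5) pass to the limit. Thus $U_tu_0$ is a large solution with datum $u_0$.

### 3.3 A two-time inequality

Let $u$ be a solution below level $k$. For large $M$, (1) gives
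$$\int(-M-1-u(t))_+\le\int(-M-u(0))_+ .$$
So the family $\{u(t)_-\}$ is equi-integrable. Consequently $e_u(t)=\int\Theta(u(t))$ is continuous.

Let $\theta$ vanish on $[k,\infty)$. Convexity of $\Theta$ and Lemma 4 give
$$e_u(t)-e_u(t+h)\le\int\theta(u(t))\,(u(t+h)-u(t))\le h\,\Phi(\theta(u(t))).$$
Therefore $e_u(t)+\int_0^t\Phi(\theta(u))$ is nondecreasing. By (1) it is constant, so
$$e_u'=-\Phi(\theta(u))\quad\text{in }\mathcal D'(0,T).\tag{6}$$

**Lemma 5.** *Let $v$ be a large solution. Let $u$ be a large solution or one of the functions $u_n$. Suppose that*
$$E(t,s)=\int\psi\,(u(t)-v(s))_+$$
*is locally bounded on an open set $O\subset(0,T)^2$. Then $(\partial_t+\partial_s)E\le2\|\nabla\psi\|_1$ in $\mathcal D'(O)$.*

*Proof.* Fix $k,l,\varepsilon>0$, with $k=n$ if $u=u_n$. Put
$$\theta(r)=(k-r)_+\wedge l,\qquad K(r,r')=1\wedge\frac{(\theta(r')-\theta(r))_+}{\varepsilon},$$
$$F(t,s)=\int_\Omega\psi\int_{v(s)}^{u(t)}K(r,v(s))\,dr\,dx,\qquad G(t,s)=\int_\Omega\psi\int_{v(s)}^{u(t)}K(u(t),r)\,dr\,dx .$$
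Then $0\le F,G\le E$. For fixed $(t,s)\in O$ and $x$, the functions
$$\varphi_1(r)=\theta(r)+\varepsilon\psi K(r,v(s)),\qquad\varphi_2(r)=\theta(r)-\varepsilon\psi K(u(t),r)$$
are bounded, nonnegative and nonincreasing in $r$. Their primitives are concave. So for small $h>0$, Lemma 4 gives
$$e_u(t)-e_u(t+h)+\varepsilon\big[F(t+h,s)-F(t,s)\big]\le\int\varphi_1(u(t))\,(u(t+h)-u(t))\le h\,\Phi(\varphi_1(u(t))),$$
$$e_v(s)-e_v(s+h)+\varepsilon\big[G(t,s+h)-G(t,s)\big]\le\int\varphi_2(v(s))\,(v(s+h)-v(s))\le h\,\Phi(\varphi_2(v(s))).$$

We check the integrability that Lemma 4 requires. The negative parts of $u$ and $v$ are integrable. Where $\varphi_2(v(s))>0$, we have $v(s)<k$. Where $\theta(u(t))>0$, we have $u(t)<k$. Where $K(u(t),v(s))>0$, we have $v(s)<k$, and so $\psi u(t)\le k+\psi(u(t)-v(s))_+$, which is integrable.

Lemma 3 with $Q(f,g)=\varepsilon\wedge(g-f)_+$ gives
$$\Phi(\varphi_1(u(t)))+\Phi(\varphi_2(v(s)))\le\Phi(\theta(u(t)))+\Phi(\theta(v(s)))+2\varepsilon\|\nabla\psi\|_1 .$$
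Add the two difference inequalities, divide by $h$, and let $h\to0$ in distributions. By (6) the energy terms cancel, and we obtain $\partial_tF+\partial_sG\le2\|\nabla\psi\|_1$.

Now let $\varepsilon\to0$ and $l\to\infty$. By dominated convergence,
$$F\to\int\psi(u(t)-v(s))_+1_{\{v(s)<k\}},\qquad G\to\int\psi(u(t)\wedge k-v(s))_+$$
in $L^1_{\rm loc}(O)$. If $u=u_n\le k$, both limits equal $E$. Otherwise let $k\to\infty$. ∎

**Proof of (a).** Let $v$ be a large solution with datum $u_0$. Apply Lemma 5 with $u=u_n$ and $\psi=1$. The function $E$ is continuous on $[0,T)^2$, because $u_n\le n$ and $\{v(s)_-\}$ is equi-integrable. Thus $E(t,t)\le E(0,0)=0$. So $v\ge u_n$ for all $n$. ∎

**Proof of (c).** Lemma 4 for the solution $tV$ gives $\int V\varphi\le\Phi(\varphi)$ for bounded $\varphi\ge0$. Identity (6) gives $\Phi(\theta(tV))=\int V\theta(tV)$ for a.e. $t$. Letting $t\to1$ and using lower semicontinuity, we get
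$$\Phi(\theta(V))=\int V\theta(V)\qquad(\theta\in\mathcal T).\tag{7}$$
The choice $\varphi=1$ gives $\int V\le P(\Omega)$. Letting $\theta\uparrow1$ in (7) gives the reverse inequality.

Let $B=B_r(x_0)\subset\Omega$ and $g=\theta(V)$, where $\theta\le1$ and $\{\theta=1\}=(-\infty,N/r]$. We have $\Phi(1_B)\le\frac Nr|B|$. Testing with the field $(x-x_0)/(r\vee|x-x_0|)$ gives $\Phi(g1_B)\ge\frac Nr\int_Bg$. By (7) and Lemma 3,
$$\int_BV(1-g)\le\Phi(g\vee1_B)-\Phi(g)\le\Phi(1_B)-\Phi(g1_B)\le\frac Nr\int_B(1-g).$$
Since $1-g>0$ exactly where $V>N/r$, we conclude that $V\le N/r$ a.e. on $B$. The last assertion of (c) follows from $\|U_tu_0-tV\|_1\le\|u_0\|_1$. ∎

### 3.4 Proof of (b)

Let $u$ be a large solution with datum $u_0$. Put $\underline u(t)=U_tu_0\le u(t)$ and $\omega(t)=\|u(t)-\underline u(t)\|_1$.

*Step 1: $\omega$ is locally bounded and $\omega(t)\to0$ as $t\to0$.*

Suppose $P(\Omega)<\infty$. For compactly supported $\psi$, the function $E$ of Lemma 5 is continuous. Hence $\int\psi\,(u(t)-\underline u(t))\le2t\|\nabla\psi\|_1$. Let $\psi\to1$ with $\|\nabla\psi\|_1\to P(\Omega)$. This gives $\omega(t)\le2tP(\Omega)$.

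Suppose instead that $u_0\in L^1$. Lemma 4 and (7) give $\int\theta(V)(u(t)-u_0)\le t\int V\theta(V)$. Equivalently,
$$\int\theta(V)\,(u(t)-\underline u(t))\le\int\theta(V)\,(u_0+tV-\underline u(t)).$$
Letting $\theta\uparrow1$, we get
$$\omega(t)\le\|\underline u(t)-tV-u_0\|_1\le2\|u_0\|_1 .$$
For bounded $u_0$ the middle term tends to $0$ by bounded convergence, since $|\underline u(t)-tV|\le\|u_0\|_\infty$. For general $u_0\in L^1$ the same follows by density and (3).

*Step 2: comparison off the diagonal.*

Let $v(t)=U_t((u_0)_+)$, so that $v\ge\underline u\vee0$. By (4), $v(t)/t=U_1((u_0)_+/t)$ is nonincreasing in $t$. For $\lambda>1$, the function $v_\lambda(s)=\lambda v(s/\lambda)$ is a large solution, again by (4). On the wedge
$$O=\{(t,s)\in(0,T)^2:\ t<s<\lambda t\}$$
we have
$$v_\lambda(s)=s\,\frac{v(s/\lambda)}{s/\lambda}\ge s\,\frac{v(t)}t\ge v(t).$$
Consequently
$$E(t,s):=\int(u(t)-v_\lambda(s))_+\le\omega(t)\quad\text{on }O .$$

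Lemma 5 therefore applies with $\psi=1$. For a.e. small $\sigma>0$, the function $t\mapsto E(t,t+\sigma)$ agrees a.e. with a nonincreasing function on $(\sigma/(\lambda-1),T-\sigma)$. It is thus bounded a.e. by
$$\sup\{\omega(r):r\le2\sigma/(\lambda-1)\},$$
which tends to $0$ with $\sigma$. By Fatou's lemma, $E$ is lower semicontinuous on $(0,T)^2$. Hence $E(t,t)=0$, that is, $u\le v_\lambda$. Letting $\lambda\to1$ gives $u(t)\le U_t((u_0)_+)$.

Applying this to $u+M$ gives $u(t)\le U_t(u_0\vee(-M))$. By (3) and $(u_0)_-\in L^1$, the right side tends to $U_tu_0$ as $M\to\infty$. So $u=\underline u$. ∎

## 4. Existence and minimality for $1<p<2$

From now on $1<p<2$. We use the elementary inequalities
$$|a(\xi)-a(\xi')|^{p'}\le CD,\qquad|\xi|^p\le2D+C|\xi'|^p,\qquad\text{where } D=(a(\xi)-a(\xi'))\cdot(\xi-\xi').\tag{8}$$
The first is the strong monotonicity of $a^{-1}(\xi)=|\xi|^{p'-2}\xi$, which holds because $p'>2$.

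Fix $\delta>0$ by $(1+\delta)(p-1)=p/2$. For $0\le\zeta\in\mathrm{Lip}_c(\Omega)$ and $\eta=\zeta^{2\beta}$, we have
$$\eta^{1-p}|\nabla\eta|^p=(2\beta)^p\,\eta^{p/2}|\nabla\zeta|^p.\tag{9}$$
Also fix $H_h\in C^2$ with $H_h(r)=r$ for $r\le h$, $0\le H_h'\le1$, $H_h'=0$ on $[h+1,\infty)$, and $|H_h''|\le2$.

**Lemma 6.** *Let $u$ be a local solution, and $v$ a local solution with source $f$. Put $w=u-v$, $A=a(\nabla u)-a(\nabla v)$ and $D=A\cdot(\nabla u-\nabla v)$. If $J\in C^2$ is convex and $J''$ has compact support, then*
$$\partial_tJ(w)-\operatorname{div}(J'(w)A)+J''(w)D+J'(w)f=0\quad\text{in }\mathcal D'.\tag{10}$$

*Proof.* In (2), use translates $H$ of a fixed convex function, chosen so that $H=0$ below $h-1$ and $H''\ge1$ on $[h,h+1]$. For a test function $\varphi\ge0$ this gives
$$\iint_{\{h\le v\le h+1\}}\varphi|\nabla v|^p\le C\iint_{\{v>h-1\}}\big(|\varphi_t|v+|\nabla\varphi||\nabla v|^{p-1}+\varphi|f|\big)\longrightarrow0\tag{11}$$
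as $h\to\infty$. The same holds for $u$.

The function $w_h=H_h(u)-H_h(v)$ is bounded and lies locally in $L^p(W^{1,p})$. It satisfies $\partial_tw_h=\operatorname{div}A_h+r_h$, where
$$A_h=H_h'(u)a(\nabla u)-H_h'(v)a(\nabla v)\in L^{p'}_{\rm loc},$$
and $r_h\to-f$ in $L^1_{\rm loc}$ by (11). Mollification gives
$$\partial_tJ(w_h)-\operatorname{div}(J'(w_h)A_h)+J''(w_h)A_h\cdot\nabla w_h=J'(w_h)r_h .$$
On $\{u,v\le h\}$ the third term equals $J''(w)D$. Let $\operatorname{supp}J''\subset[-L,L]$. Outside $\{u,v\le h\}$, the third term is bounded in absolute value by
$$C\big(|\nabla u|^p1_{\{h-L\le u\le h+1\}}+|\nabla v|^p1_{\{h-L\le v\le h+1\}}\big),$$
which tends to $0$ in $L^1_{\rm loc}$ by (11). Let $h\to\infty$. ∎

**Proof of Theorem 2(a).** The functions $u_n$ are weak solutions with $0\le u_n\le n$, and hence local solutions.

*Bounds.* For $n\ge k$, testing with $(k-u_n)_+$ gives
$$\int_0^T\!\!\int_\Omega|\nabla(k-u_n)_+|^p\le k^2|\Omega|/2.\tag{12}$$
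Next, test with $\eta\,(2-(1+u_n)^{-\delta})$, where $\eta=\zeta^{2\beta}$. By Young's inequality and (9), the cutoff term is at most half of the gradient term plus
$$C\int|\nabla\zeta|^p\big(\eta(1+u_n)\big)^{p/2}\le\int\eta(1+u_n)+C\int|\nabla\zeta|^{2\beta}.$$
Gronwall's lemma then bounds $\sup_{t\le T}\int\eta u_n$ and $\iint\eta|\nabla u_n|^p(1+u_n)^{-1-\delta}$ uniformly in $n$. For $r=p/(2+\delta)>p-1$ we have
$$|\nabla u_n|^r\le|\nabla u_n|^p(1+u_n)^{-1-\delta}+1+u_n .$$
So $a(\nabla u_n)$ is bounded in $L^{r/(p-1)}(\Omega'\times(0,T))$ for every $\Omega'\Subset\Omega$. In particular, the functions $t\mapsto\int\varphi u_n$ are equicontinuous. As in §3.2, $u_n\to u=U_tu_0$ in $C([0,T];L^1_{\rm loc})$. The bound (12) passes to the limit and gives the boundary condition.

*Gradients.* Apply (10) to $w=u_m-u_n\ge0$, where $m>n$, with $J(0)=J'(0)=0$ and $J''\ge1$ on $[0,k]$. This gives
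$$\iint_{\{u_m<k\}}\varphi D_{mn}\le C\iint\big(|\varphi_t|w+|\nabla\varphi||A_{mn}|(w\wedge1)\big)\longrightarrow0\qquad(m>n\to\infty).$$
By (8), $\nabla u_n$ converges locally in measure, and (12) identifies the limit as $\nabla u$. Also by (8),
$$|\nabla u_m|^p1_{\{u_m<k\}}\le2D_{mn}1_{\{u_m<k\}}+C|\nabla u_n|^p .$$
Fixing $n$ large shows that the left side is locally equi-integrable as $m\to\infty$. By Vitali's theorem, (2) passes to the limit. So $u$ is a large solution.

*Minimality.* Let $v$ be a large solution with datum $u_0$. For $h\ge n$, put $y=u_n-H_h(v)$. This function is bounded, and it differs from a nonpositive constant by an element of $L^p(W_0^{1,p})$. Moreover,
$$y_t=\operatorname{div}\big(a(\nabla u_n)-H_h'(v)a(\nabla v)\big)+H_h''(v)|\nabla v|^p\in L^{p'}(W^{-1,p'})+L^1 .$$
After mollifying in time we may test with $y_+$. On $\{y>0\}$ we have $v<h$, so $H'_h(v)=1$ and $H''_h(v)=0$ there. By monotonicity of $a$, $\int y_+^2$ is nonincreasing. It vanishes at $t=0$, so $u_n\le v$. ∎

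We also have the semigroup law
$$U_tU_su_0=U_{t+s}u_0.\tag{13}$$
Here "$\le$" is minimality, and "$\ge$" follows from $U^n_{t+s}u_0=U^n_tU^n_su_0\le U_tU_su_0$.

## 5. The profile $V$

We use standard facts on capacity and $p$-subharmonic functions from [HKM], and interior $C^{1,\gamma}$ estimates from [To]. We also use two results of [Tr]:

* A bounded nonnegative weak supersolution of $-\Delta_pY+CY^{p-1}=0$ in $\mathbb R^N$ satisfies $\|Y\|_{L^q(B_2)}\le C'\operatorname{ess\,inf}_{B_2}Y$ for $0<q<p-1$.
* Nonnegative solutions of $\Delta_pY=b(x)Y^{p-1}$, with $b$ bounded, satisfy Harnack's inequality.

**Upper bound.** The function $\phi=(1-|x|^{p'})^{-\beta}$ satisfies
$$a(\nabla\phi)=(\beta p')^{p-1}(1-|x|^{p'})^{1-\beta}x,$$
so $\Delta_p\phi\le C\phi$ in $B_1$. Hence $C_1(t+\sigma)^\alpha\phi$ is a supersolution for large $C_1=C_1(N,p)$ and every $\sigma>0$. The equation is invariant under $u\mapsto R^\beta u(Rx,t)$. Comparison with the bounded functions $U^n_t0$ in balls contained in $\Omega$ gives
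$$V\le C_1d^{-\beta}.\tag{14}$$
Since $t^\alpha V$ is a large solution, it follows that $V\in C^1(\Omega)$, that $\Delta_pV=\alpha V$, and that $(k-V)_+\in W_0^{1,p}(\Omega)$ for all $k$.

**Lemma 7.** *Let $V_k=V\wedge k$ in $\Omega$ and $V_k=k$ outside $\Omega$. Then $-\Delta_pV_k+\alpha V_k\ge0$ weakly in $\mathbb R^N$.*

*Proof.* The equation for $V$ may be tested with any bounded $\phi\in W_0^{1,p}(\Omega)$ that vanishes on $\{V\ge k\}$. To justify this, test with $\phi_j\,(1\wedge(k+1-V)_+)$, where $\phi_j\in C_c^\infty(\Omega)$ converge to $\phi$ boundedly and in $W^{1,p}$.

Take $\phi=\varphi\chi_\varepsilon$, with $0\le\varphi\in C_c^\infty(\mathbb R^N)$ and $\chi_\varepsilon=1\wedge((k-V)_+/\varepsilon)$. Then
$$\int_\Omega\chi_\varepsilon\big(a(\nabla V)\cdot\nabla\varphi+\alpha V\varphi\big)=\frac1\varepsilon\int_{\{k-\varepsilon<V<k\}}\varphi|\nabla V|^p\ge0 .$$
Let $\varepsilon\to0$. ∎

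**Lemma 8.** *(i) Under (C1), $V\ge cd^{-\beta}$.*

*(ii) Let $p>2N/(N+1)$. There are $\rho,c>0$, depending only on $N$ and $p$, with the following property. If $x\in\Omega$, $y\ne x$, and $\overline B_{\rho|x-y|}(y)\setminus\Omega$ has positive capacity, then $V(x)\ge c|x-y|^{-\beta}$. In particular, (C2) implies $V\ge cd^{-\beta}$.*

*Proof.* In (i), let $y$ be a boundary point nearest to $x$. In both parts we rescale so that $y=0$ and $|x|=1$.

(i) Let $Y=V_1$. Since $0\le Y\le1$, Lemma 7 gives $-\Delta_pY+\alpha Y^{p-1}\ge0$. Fix $0<q<p-1$ and a cutoff $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Testing with $\zeta^p(Y+\varepsilon)^{q+1-p}$ gives
$$\int\big|\nabla\big(\zeta(Y+\varepsilon)^{q/p}\big)\big|^p\le C\int_{B_2}(Y+\varepsilon)^q .$$
Since $Y=1$ quasi-everywhere outside $\Omega$, the left side is at least $c_0$. Let $\varepsilon\to0$. The weak Harnack inequality gives $c_0\le CV(x)^q$.

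(ii) Let $\rho<1/6$ and $K=\overline B_\rho\setminus\Omega$. A suitable multiple $Y_0$ of the capacitary potential of $K$ in $B_2$ is bounded and satisfies $-\Delta_pY_0=\mu$, where $\mu\in W^{-1,p'}(B_2)$ is a probability measure on $K$. Let $Y\in W_0^{1,p}(B_2)$ solve
$$-\Delta_pY+\alpha Y=\mu .$$
Then $0\le Y\le Y_0\le k$ for some $k$. The function $(Y-V_k)_+$ vanishes quasi-everywhere on $K$, and hence $\mu$-a.e. Using it as a test function here and in Lemma 7 gives $Y\le V_k$. It remains to show that $Y(x)\ge c$.

Testing with $Y\wedge h$ gives $\int|\nabla(Y\wedge h)|^p\le h$. As in the Boccardo–Gallouët estimates, Sobolev's inequality then gives
$$|\{Y>h\}|\le Ch^{-N(p-1)/(N-p)} .$$
The exponent $N(p-1)/(N-p)$ exceeds $1$ because $p>2N/(N+1)$. So $\|Y\|_q\le C(N,p)$ for some $q>1$, and we can fix $\rho=\rho(N,p)$ such that $\alpha\int_{B_{4\rho}}Y\le1/2$.

Test with a cutoff equal to $1$ on $B_{3\rho}$ and supported in $B_{4\rho}$. Since $Y$ is $p$-subharmonic outside $K$, Caccioppoli's inequality gives
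$$\frac12\le C\int_{B_{4\rho}\setminus B_{3\rho}}|\nabla Y|^{p-1}\le C\sup_{B_{5\rho}\setminus B_{2\rho}}Y^{p-1}.$$
Subharmonicity and the $L^q$ bound also give $Y\le C$ on $\{3\rho/2<|x|<3/2\}$. On this annulus, $\Delta_pY=bY^{p-1}$ with $b=\alpha Y^{2-p}\le C$. Harnack's inequality on the connected set $\{2\rho\le|x|\le1\}$ gives $Y(x)\ge c$. ∎

**Proof of Theorem 2(c).** Suppose that $y\in\partial\Omega$ and that $\overline B_r(y)\setminus\Omega$ has capacity zero. Then $\Omega$ and $\Omega\cup B_r(y)$ have the same space $W_0^{1,p}$, and hence the same profile. By (14), $V$ is bounded near $y$.

Let $V^\varepsilon$ be the profile of $\Omega\setminus\overline B_\varepsilon(y)$. By (14) and interior estimates, a subsequence converges in $C^1_{\rm loc}(\Omega)$, as $\varepsilon\to0$, to a solution $V^*$ of $\Delta_pV^*=\alpha V^*$. By (12), the functions $(k-t^\alpha V^\varepsilon)_+$, extended by zero, are bounded in $L^p(0,T;W_0^{1,p}(\Omega))$. So $t^\alpha V^*$ is a large solution in $\Omega$ with datum $0$.

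Lemma 8(ii), applied to $V^\varepsilon$, gives $V^*(x)\ge c|x-y|^{-\beta}$. Hence $V^*\ne V$. ∎

## 6. Uniqueness for $1<p<2$

**Proposition 9.** *Let $u,v$ be local solutions in any bounded open set $\Omega$. If $u(0)\le v(0)$, and $v\ge cd^{-\beta}$ on $\Omega\times(0,T)$ for some $c>0$, then $u\le v$.*

*Proof.* For $\varepsilon>0$, put
$$\tilde v(t)=e^{\varepsilon t}v(\tau(t)),\qquad\tau(t)=\int_0^te^{(p-2)\varepsilon s}\,ds\le t .$$
By homogeneity, $\tilde v$ is a local solution with source $f=\varepsilon\tilde v\ge c\varepsilon d^{-\beta}$. Let $w=u-\tilde v$.

Define $J_M\in C^1$ by $J_M=0$ on $(-\infty,0]$ and $J_M''(r)=(1+r/M)^{-1-\delta}$ for $r>0$. As $M\to\infty$, we have $J_M\uparrow r_+^2/2$ and $J_M'\uparrow r_+$. Moreover,
$$(J_M')^p(J_M'')^{1-p}\le CJ_M^{p/2}\quad\text{on }(0,\infty),\tag{15}$$
with $C$ independent of $M$. Indeed, scaling reduces this to $M=1$, where both sides are comparable to $r^p$ near $0$ and to $r^{p/2}$ near $\infty$.

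Since $J_M'$ is bounded, (10) holds for $J_M$: approximate $J_M''$ from below by functions in $C_c(0,\infty)$. Test it with $\eta=\zeta^{2\beta}$, where $\zeta=(d-\rho)_+$ and $\rho>0$. By (8), Young's inequality, (9) and (15),
$$|J_M'(w)A\cdot\nabla\eta|\le\eta J_M''(w)D+C\big(\eta J_M(w)\big)^{p/2}.$$
Since $w(0)\le0$, we obtain
$$\int\eta J_M(w(t))+\int_0^t\!\!\int\eta fJ_M'(w)\le C\int_0^t\!\!\int\big(\eta J_M(w)\big)^{p/2},\tag{16}$$
with $C=C(p)$.

The number $m=\sup_{s\le t}\int\eta J_M(w(s))$ is finite. By (16) and Hölder's inequality, $m\le Ct\,m^{p/2}|\Omega|^{1-p/2}$. So $m\le Ct^{2\alpha}|\Omega|$, uniformly in $M$ and $\rho$.

Let $M\to\infty$ and $\rho\to0$. By monotone convergence, $W=d^\beta w_+$ is bounded in $L^2(\Omega)$ on bounded time intervals, and
$$\frac12\int W(t)^2+c\varepsilon\int_0^t\!\!\int W\le C\int_0^t\!\!\int W^p .$$
Since $1<p<2$, we have $CW^p\le c\varepsilon W+C_\varepsilon W^2$. Gronwall's lemma gives $W=0$, that is, $u\le\tilde v$. Let $\varepsilon\to0$. ∎

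**Corollary 10.** *Assume $V\ge cd^{-\beta}$. Let $u$ be a local solution, and let $b\in L^1_{\rm loc}(\Omega)$ satisfy $b\ge\sigma^\alpha V$ for some $\sigma>0$. Then*
$$\|(u(t)-U_tb)_+\|_1\le\|(u(0)-b)_+\|_1 .$$

*Proof.* By (13), $U_t(u(0)\vee b)\ge(t+\sigma)^\alpha V$. Proposition 9 gives $u(t)\le U_t(u(0)\vee b)$. Now use (3). ∎

**Proof of Theorem 2(b).** The bounds on $V$ are (14) and Lemma 8. By minimality, it suffices to show that every local solution $u$ with datum $u_0$ satisfies $u(t)\le U_tu_0$.

*Case 1: $u_0\in L^1(\Omega)$.* Cover $\Omega$ by balls $B_i=B_{d(x_i)/4}(x_i)$ whose doubles $2B_i$ have bounded overlap. Let $V^i$ be the profile of $2B_i$. By (14) and Lemma 8, there is a constant $L$, independent of $i$, such that $V^i\le L^\alpha V$ on $B_i$.

Balls satisfy (C1), so Corollary 10 applies in $2B_i$. Use it with $b=M+\sigma^\alpha V^i$, where $M\ge0$. By (3) and (13), this datum evolves to $M+(s+\sigma)^\alpha V^i$ at time $s$. Letting $\sigma\to0$ gives
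$$\int_{B_i}\big(u(s)-M-(Ls)^\alpha V\big)_+\le\int_{2B_i}(u_0-M)_+ .$$
Summing over $i$,
$$\big\|\big(u(s)-M-(Ls)^\alpha V\big)_+\big\|_1\le C\|(u_0-M)_+\|_1 .$$

Next we remove the constant $L$. Apply Corollary 10 in $\Omega$ to $u(s+\cdot)$, with $b=M+(Ls)^\alpha V$. Then $U_tb=M+(t+Ls)^\alpha V$. Letting $s\to0$ and using Fatou's lemma, we get
$$\|(u(t)-M-t^\alpha V)_+\|_1\le C\|(u_0-M)_+\|_1\qquad(M\ge0).$$

Since $U_tu_0\ge t^\alpha V$, the functions $w(t)=(u(t)-U_tu_0)_+$ are equi-integrable on $\Omega$. They tend to $0$ in $L^1_{\rm loc}$ as $t\to0$, and hence in $L^1(\Omega)$. Finally, apply Corollary 10 to $u(s+\cdot)$ with $b=U_su_0\ge s^\alpha V$. It gives $\|w(t)\|_1\le\|w(s)\|_1$ for $0<s<t$. So $w=0$.

*Case 2.* Corollary 10 gives $u(t)\le U_t(u_0\vee\sigma^\alpha V)$. By (3),
$$\|(u(t)-U_tu_0)_+\|_1\le\|(\sigma^\alpha V-u_0)_+\|_1 .$$
The right side tends to $0$ as $\sigma\to0$, by (14) and dominated convergence.

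*Case 3.* We use the classical dilation argument. Put the origin at a maximum point of $d$, and let $0<\lambda<1$. Then $\lambda\overline\Omega\subset\Omega$, and $d(\lambda x)\ge d(x)$ by concavity of $d$. So $\lambda^\beta u(\lambda x,t)$ is a local solution in $\Omega$ whose datum is integrable and at most $u_0$. By Case 1 and (3), it is at most $U_tu_0$. Let $\lambda\to1$.

*Case 4.* Let $\Omega_j\Subset\Omega_{j+1}$ be a smooth exhaustion of $\Omega$, and let $U^{(j)}_t$ be the solution map of $\Omega_j$. Apply Case 1 in $\Omega_j$. It shows that $U_t^{(j)}u_0$ decreases with $j$ to a function $\overline U_tu_0$, which dominates every local solution with datum $u_0$.

If $u_0$ is bounded, this sequence is locally uniformly bounded, by (3) and (14). The compactness argument of Section 4 then shows that the limit is a local solution. The argument is simpler here, since one may take $J''\ge1$ on the whole range of the differences. By Case 1, $\overline U_tu_0=U_tu_0$ for bounded $u_0$.

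For $m\in\mathbb N$, put
$$g_m(u_0)=\int_0^m\!\!\int_{\Omega_m}(\overline U_tu_0-U_tu_0)=\inf_{j>m,\ n>0}\int_0^m\!\!\int_{\Omega_m}\big(U^{(j)}_tu_0-U^n_tu_0\big)\ge0 .$$
Each integral on the right is continuous in $u_0$ on the nonnegative cone of $L^1_{\rm loc}(\Omega)$, by the $L^1$ contraction. So $g_m$ is upper semicontinuous, and $\bigcap_m\{g_m=0\}$ is a $G_\delta$ set. It contains all bounded data, so it is dense. For data in this set, $u(t)\le\overline U_tu_0=U_tu_0$. ∎
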